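\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{{\rm Nm}}
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill $\Box$\medskip}

\title{An elementary count of rational points \\
on the Batyrev--Tschinkel cubic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Batyrev and Tschinkel proved that, over suitable number fields, every
nonempty Zariski open subset of the Fano hypersurface
$$\sum_{i=0}^3 l_i({\bf x})y_i^3=0$$
in $\PP^n\times\PP^3$ has at least $cB(\log B)^3$ rational points of
anticanonical height at most $B$. We give a short, self-contained proof for
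all $n\geq 1$. It needs neither the asymptotic formula for toric varieties
nor a count of points on conics. We substitute six algebraic integers into
an explicit formula and show by a divisibility argument that, once at most
half of the choices are discarded, no point is obtained more than a bounded
number of times.
\end{abstract}

\section{Diagonal cubic bundles}

Fix $n\geq 1$ and linear forms $l_0,\ldots,l_3\in\Q[x_0,\ldots,x_n]$, any
$\min(n+1,4)$ of which are linearly independent. (The ``max'' in
\cite[\S 1]{BT} is a misprint.) Following Batyrev and Tschinkel \cite{BT},
we study
\[ X_{n+2}=\Big\{ \sum_{i=0}^3 l_i({\bf x})y_i^3=0 \Big\}
\subset\PP^n\times\PP^3 \]
and its projection $\pi: X_{n+2}\to\PP^n$.

\begin{prop}
$X_{n+2}$ is a smooth, geometrically irreducible Fano variety with
anticanonical bundle $\OO(n,1)$. Its Picard group has rank $2$ over every
number field.
\label{pic}
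\end{prop}

\begin{pf}
At a singular point $({\bf x},{\bf y})$, the forms $l_i$ with $y_i\neq 0$
would be linearly dependent and would all vanish at ${\bf x}$. But a
dependent subset of the $l_i$ contains $n+1$ independent forms, so it has no
common zero. Thus $X_{n+2}$ is a smooth ample divisor of dimension at least
$3$. By the Lefschetz hyperplane theorem it is geometrically connected and
has the same Picard group as $\PP^n\times\PP^3$. Adjunction gives the
anticanonical bundle.
\end{pf}

\section{Heights on the Fermat cubic}

In this section $F$ is a number field of degree $d$ containing a primitive
cube root of unity $\omega$, and $\OO_F$ is its ring of integers. The height
on projective space over $F$ is $H({\bf y})=\prod_v\max_i|y_i|_v$, where
$|\cdot|_v$ is the module of the completion $F_v$. A linear change of
coordinates alters $H$ by a bounded factor.

Put $\|a\|=\max_\sigma|\sigma a|$, where $\sigma$ runs over the $d$
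embeddings $F\to{\bf C}$. This extends to a norm on $F\otimes\R\cong\R^d$,
in which $\OO_F$ is a lattice. If all $y_i$ lie in $\OO_F$, then
\begin{equation}
H({\bf y})\leq\max_i\|y_i\|^d.
\label{height}
\end{equation}

Let $Y\subset\PP^3$ be the surface $y_0^3+y_1^3+y_2^3+y_3^3=0$. We shall
produce points of $Y$ from six numbers ${\bf a}=(a_{ij})$, where
$i,j\in\Z/3\Z$ and $i\neq j$. Regard them as the off-diagonal entries of a
$3\times 3$ matrix, and form the row and column products
\[ p_i=a_{ij}a_{ik},\qquad q_i=a_{ji}a_{ki}\qquad
(\{i,j,k\}=\{0,1,2\}). \]
Note that $p_0p_1p_2=q_0q_1q_2$.

\begin{prop}
There are a nonempty Zariski open subset $\Omega\subset({\bf G}_m)^6$ and a
dominant morphism $\Phi:\Omega\to Y$ such that:

{\rm (i)} $\Phi$ is given on $\Omega$ by four trilinear forms in the pairs
$(p_0,q_0)$, $(p_1,q_1)$, $(p_2,q_2)$, with coefficients in $\OO_F$;

{\rm (ii)} the point $\Phi({\bf a})$ determines the three ratios $p_i/q_i$.
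\label{param}
\end{prop}

\begin{pf}
The substitution
\[ u_i=\omega^iy_0+\omega^{2i}y_1,\qquad
v_i=-\omega^iy_2-\omega^{2i}y_3\qquad(i=0,1,2) \]
identifies $Y$ with the surface
\begin{equation}
u_0+u_1+u_2=v_0+v_1+v_2=0,\qquad u_0u_1u_2=v_0v_1v_2
\label{cs}
\end{equation}
in $\PP^5$. Let ${\bf w}={\bf p}\times{\bf q}$ be the cross product, let
$\Omega$ be defined by $w_0w_1w_2\neq 0$, and define $\Phi$ by
\[ u_i=p_iw_i,\qquad v_i=q_iw_i. \]
The equations (\ref{cs}) hold because
${\bf p}\cdot{\bf w}={\bf q}\cdot{\bf w}=0$ and $p_0p_1p_2=q_0q_1q_2$.
Solving for ${\bf y}$ and clearing a constant denominator gives (i). The
equality $u_i/v_i=p_i/q_i$ gives (ii).

Now take any point of (\ref{cs}) with nonzero coordinates and distinct
ratios $r_i=u_i/v_i$. Such points form a dense open subset of $Y$; an
example is ${\bf u}=(-1,34,-33)$, ${\bf v}=(-6,17,-11)$. Put $a_{10}=r_1$,
$a_{20}=r_2$, and let the other four entries be $1$. Since $r_0r_1r_2=1$, we
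have $p_i/q_i=r_i$ for all $i$, so ${\bf a}\in\Omega$. The vector
$(v_i/q_i)_i$ is orthogonal to ${\bf p}$ and ${\bf q}$, hence proportional
to ${\bf w}$. Therefore $\Phi({\bf a})$ is the given point, and $\Phi$ is
dominant.
\end{pf}

The entries $a_{ij}$ will be taken from the finite sets
\[ A(T)=\{a\in\OO_F \mid T<|\sigma a|\leq 2T \mbox{ for all }\sigma\}
\qquad (T>0). \]

\begin{prop}
There are constants $c_1,T_0>0$ and an integer $m\geq 1$, depending only on
$F$, such that for all $S,T\geq T_0$:

{\rm (i)} $|A(T)|\geq c_1T^d$;

{\rm (ii)} the proportion of pairs $(a,b)\in A(S)\times A(T)$ with
$m\notin a\OO_F+b\OO_F$ is at most $1/60$.
\label{boxes}
\end{prop}

\begin{pf}
The set $A(T)$ consists of the lattice points in the dilate by $T$ of a
fixed subset of $F\otimes\R$ with nonempty interior. This gives (i).

Let $\mathfrak g\subset\OO_F$ be a nonzero ideal, and put
$\delta=\Nm(\mathfrak g)^{1/d}$. Every nonzero $a\in\mathfrak g$ satisfies
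$\|a\|\geq|\Nm(a)|^{1/d}\geq\delta$. So if $A(T)\cap\mathfrak g$ is
nonempty, then $\delta\leq 2T$, and the open balls of radius $\delta/2$
about its elements are disjoint and lie in the ball of radius $3T$ about
$0$. Comparing volumes, we find that in all cases
\[ |A(T)\cap\mathfrak g|\leq\frac{(6T)^d}{\Nm(\mathfrak g)}
\leq\frac{6^d}{c_1}\cdot\frac{|A(T)|}{\Nm(\mathfrak g)}. \]
Take $m=K!$. An ideal contains its norm, so if $\mathfrak g=a\OO_F+b\OO_F$
does not contain $m$, then $\Nm(\mathfrak g)>K$. The proportion in (ii) is
therefore at most
\[ (6^d/c_1)^2\sum_{\Nm(\mathfrak g)>K}\Nm(\mathfrak g)^{-2}. \]
The sum is a tail of the convergent series $\zeta_F(2)$, so a large $K$
gives (ii).
\end{pf}

\begin{dfn}
{\rm A tuple ${\bf a}$ is {\em good} if each of its entries lies in some
$A(T)$, and $m\in a_{ij}\OO_F+a_{kl}\OO_F$ whenever $(i,j)\neq(k,l)$.}
\end{dfn}

The next statement is the key step. If the entries were pairwise coprime
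positive integers, then $a_{ij}$ would be the greatest common divisor of the
numerator of $p_i/q_i$ and the denominator of $p_j/q_j$. Good tuples can be
recovered in the same way, up to a bounded ambiguity.

\begin{prop}
The number of good tuples with prescribed ratios $p_0/q_0$, $p_1/q_1$,
$p_2/q_2$ is at most a constant $c_2$ depending only on $F$.
\label{fibers}
\end{prop}

\begin{pf}
Let ${\bf a}$ and ${\bf a}'$ be good tuples with the same ratios, and let
$\{i,j,k\}=\{0,1,2\}$. The entry $a_{ij}$ divides both $p_i$ and $q_j$.
Since $p_iq_i'=p_i'q_i$ and $q_jp_j'=q_j'p_j$, it divides both
\[ p_i'q_i=a_{ij}'a_{ik}'\cdot a_{ji}a_{ki}\qquad\mbox{and}\qquad
q_j'p_j=a_{ij}'a_{kj}'\cdot a_{ji}a_{jk}. \]
In general, $a\mid bc$ and $m\in a\OO_F+b\OO_F$ imply $a\mid mc$. Applying
this twice to each product, we see that $a_{ij}$ divides
$m^2a_{ij}'a_{ik}'$ and $m^2a_{ij}'a_{kj}'$. As
$m\in a_{ik}'\OO_F+a_{kj}'\OO_F$, it follows that $a_{ij}\mid m^3a_{ij}'$.
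By symmetry, $a_{ij}'\mid m^3a_{ij}$.

Thus $\lambda=m^3a_{ij}'/a_{ij}$ lies in $\OO_F$ and divides $m^6$. Hence
$|\Nm(\lambda)|\leq m^{6d}$, and $|\sigma\lambda|\leq m^6$ for some
$\sigma$. By the definition of the sets $A(T)$, any two of the numbers
$|\sigma\lambda|$ differ by a factor of at most $4$. So
$\|\lambda\|\leq 4m^6$, and $\lambda$ belongs to a finite set depending only
on $F$. Given ${\bf a}$, this leaves boundedly many choices for each entry
of ${\bf a}'$.
\end{pf}

\begin{theo}
Let $V\subset Y$ be a nonempty Zariski open subset. There is a constant
$c>0$ such that, for all large $B$, the set $V(F)$ contains at least
$cB(\log B)^3$ points of height at most $B$.
\label{fermat}
\end{theo}

\begin{pf}
Since $\Phi$ is dominant, there is a nonzero polynomial $f$ in six variables
such that $f({\bf a})\neq 0$ implies ${\bf a}\in\Omega$ and
$\Phi({\bf a})\in V$.

Let $R$ be large. For each triple $(t_0,t_1,t_2)$ of powers of $2$ in the
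interval $[R^{1/12},R^{1/6}]$, define $\tau\geq 1$ by
$\tau^3(t_0t_1t_2)^2=R$, and consider the box of all ${\bf a}$ with
\[ a_{i+1,i}\in A(t_i),\qquad a_{i,i+1}\in A(\tau t_i)\qquad(i=0,1,2). \]
There are at least $c_3(\log R)^3$ boxes, for a constant $c_3>0$. They are
disjoint, because $a_{i+1,i}$ determines $t_i$. By \ref{boxes}(i), each box
contains at least $c_1^6R^d$ tuples.

Applying \ref{boxes}(ii) to the $15$ pairs of entries, we see that at most a
quarter of the tuples in a box fail to be good. Also, a nonzero polynomial
of degree $e$ vanishes on a proportion at most $e/M$ of a product of finite
sets having at least $M$ elements each. (This is the Schwartz--Zippel bound
\cite{Sch}; it follows by induction, on considering the leading coefficient
in the last variable.) Here we may take $M=c_1R^{d/12}$. So, for large $R$,
at least half of the tuples in every box are good and satisfy
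$f({\bf a})\neq 0$. By \ref{param}(ii) and \ref{fibers}, their images under
$\Phi$ comprise at least
\[ \frac{c_1^6c_3}{2c_2}\,R^d(\log R)^3 \]
distinct points of $V(F)$.

In each box, both $\|p_i\|$ and $\|q_i\|$ are at most $4\tau t_it_{i-1}$.
The product of these three bounds is $64R$. By \ref{param}(i) and
(\ref{height}), all our points have height at most $c_4R^d$, for a constant
$c_4>0$. Take $R=(B/c_4)^{1/d}$.
\end{pf}

\begin{rem}
{\rm The proof used nothing about $Y$ beyond \ref{param}. That statement
holds for any smooth cubic surface which is the blow-up of six $F$-points of
$\PP^2$, the case treated in \cite[\S 2]{BT}. Indeed, take three of the
points to be the coordinate points. Every cubic form in $z_0,z_1,z_2$
vanishing there can be written as a trilinear form in the three pairs
$(z_i,z_{i-1})$. For $z_i=a_{i,i+1}/a_{i+1,i}$ one has
$(z_i:z_{i-1})=(p_i:q_i)$, so the birational map from $\PP^2$ to the surface
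supplies $\Phi$. We shall not need this generality.}
\end{rem}

\section{Points of bounded height on $X_{n+2}$}

For a number field $F$ and a Zariski open subset $U\subset X_{n+2}$, put
\[ N_F(U,B)={\rm Card}\{({\bf x},{\bf y})\in U(F)\mid
H({\bf x})^nH({\bf y})\leq B\}. \]
Here $H({\bf x})^nH({\bf y})$ is the anticanonical height defined by the
monomials of bidegree $(n,1)$. We shall prove the existence of $c,B_0>0$
such that
\begin{equation}
N_F(U,B)\geq cB(\log B)^3\qquad\mbox{for all } B\geq B_0.
\label{main}
\end{equation}
Any other basis of anticanonical sections changes the height by a bounded
factor, which does not affect this assertion. After decreasing $c$, the
inequality holds for every $B>0$ except those $B>1$ for which $N_F(U,B)=0$.
This unavoidable exception is implicit in \cite{BT}, where the range is
written as $B>0$.

Let $U$ be nonempty. Since $X_{n+2}$ is irreducible and $\pi$ is surjective,
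$\pi(U)$ contains a nonempty open subset $W\subset\PP^n$. We shrink $W$ so
that no $l_i$ vanishes at any point of it.

\begin{prop}
Assume that $\sqrt{-3}\in F$, and that some ${\bf x}\in F^{n+1}$
representing a point of $W$ satisfies $l_i({\bf x})=b_i^3$ with $b_i\in F$
for $i=0,\ldots,3$. Then {\rm (\ref{main})} holds.
\label{onefiber}
\end{prop}

\begin{pf}
The map ${\bf y}\mapsto(b_0y_0:\ldots:b_3y_3)$ identifies the fiber of $\pi$
over ${\bf x}$ with $Y$, and changes heights by a bounded factor. This fiber
meets $U$ in a nonempty open subset, and $H({\bf x})$ is constant on it. So
(\ref{main}) follows from \ref{fermat}.
\end{pf}

We can now deduce Theorems 3.1, 3.2 and 3.3 of \cite{BT}.

\begin{theo}
If $n\geq 3$, then {\rm (\ref{main})} holds for every number field
$F\supset\Q(\sqrt{-3})$ and every nonempty Zariski open
$U\subset X_{n+2}$.
\label{t1}
\end{theo}

\begin{pf}
The four forms are independent, so we can choose coordinates over $\Q$ in
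which $l_i=x_i$. The vectors $(b_0^3,\ldots,b_3^3,x_4,\ldots,x_n)$ with
$b_i,x_j\in F$ form a product of infinite sets, which is Zariski dense in
${\bf A}^{n+1}$. One of them therefore represents a point of $W$, and
\ref{onefiber} applies.
\end{pf}

\begin{theo}
If $n=2$, there is a number field $F_0$, depending only on $X_{n+2}$, such
that {\rm (\ref{main})} holds for every number field $F\supset F_0$ and
every nonempty Zariski open $U\subset X_{n+2}$.
\label{t2}
\end{theo}

\begin{pf}
There is a relation $\sum\beta_il_i=0$ with all $\beta_i\in\Q^*$. Let $F_0$
be generated by $\sqrt{-3}$ and the cube roots of the $\beta_i$. The forms
$z_i=\beta_il_i({\bf x})$ identify $\PP^2$ with the plane $\sum z_i=0$ in
$\PP^3$, and $z_i=y_i^3$ defines a surjective morphism from $Y$ to this
plane. By \ref{fermat}, the preimage of $W$ in $Y$ has an $F$-point
${\bf y}$. The vector ${\bf x}\in F^3$ with $l_i({\bf x})=y_i^3/\beta_i$
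satisfies the hypothesis of \ref{onefiber}.
\end{pf}

\begin{theo}
If $n=1$, then for every nonempty Zariski open $U\subset X_{n+2}$ there is a
number field $F_0$ such that {\rm (\ref{main})} holds for every number field
$F\supset F_0$.
\label{t3}
\end{theo}

\begin{pf}
Choose ${\bf x}\in\Q^2$ representing a point of $W$. Let $F_0$ be generated
by $\sqrt{-3}$ and the cube roots of the $l_i({\bf x})$, and use
\ref{onefiber}.
\end{pf}

\section{Conclusions}

The bundles $X_{n+2}$ were introduced in \cite{BT} to refute the following
early form of Manin's conjecture \cite{BM,FMT}.

\begin{conj}
Every smooth Fano variety $X$ over a number field has a nonempty Zariski
open subset $U$ such that, over every sufficiently large number field $F$,
the number of points of $U(F)$ of anticanonical height at most $B$ is
asymptotic to $cB(\log B)^{t-1}$, where $t={\rm rank}\,{\rm Pic}(X_F)$.
\end{conj}

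By \ref{pic}, the prediction for $X_{n+2}$ is $cB\log B$. Theorems \ref{t1},
\ref{t2} and \ref{t3} rule it out for every $n\geq 1$.

The reduction to a single fiber in Section 3 is that of Batyrev and
Tschinkel. The difficulty lies in Theorem \ref{fermat}, to which we know of
two earlier approaches over these fields. Batyrev and Tschinkel contract
three lines to reach the toric Del Pezzo surface of degree $6$. They apply
their asymptotic formula for toric varieties \cite{BTtoric}, proved by
adelic harmonic analysis, and subtract the points lying on curves. The other
approach, through conic bundles, is due to Sofos \cite{Sof}, Frei and Sofos
\cite{FS}, and Frei, Loughran and Sofos \cite{FLS}. It rests on an
asymptotic formula for conics which is uniform in the coefficients, followed
by an estimate for sums of the leading constants. It proves more than we do:
for $n=3$, the exponent of $\log B$ obtained in \cite{FLS} is $6$ when
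$\sqrt{-3}\in F$, and $3$ over all other number fields. Over $\Q$, lower
bounds of the conjectured order for cubic surfaces with two skew rational
lines go back to Slater and Swinnerton-Dyer \cite{SSD}.

Our argument keeps the idea of \cite{BT} that the surface of degree $6$
already carries enough points. The $a_{ij}$ are the coordinates on its
universal torsor, and counting on such torsors is Salberger's method
\cite{Sal}. The equations (\ref{cs}) are a Cayley--Salmon form of $Y$ (see
\cite{HLV}), and the rational parametrization of $Y$ is classical. Row and
column products were used to solve $u_0u_1u_2=v_0v_1v_2$ by Vaughan and
Wooley \cite{VW}. For a lower bound obtained by restricting torsor variables
to convenient ranges, see Heath-Brown \cite{HB}.

The torsor method has been extended to number fields in, among other places,
\cite{FP,Pie,San}. These papers seek asymptotic formulas, so they must
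account exactly for ideal classes, units and common factors. The
simplification here comes from Propositions \ref{boxes} and \ref{fibers},
which allow bounded common factors and still give a bounded multiplicity.
As a result the proof uses no class group, no fundamental domain for the
units, no M\"obius inversion and no bound for points on curves. Its only
analytic ingredients are a comparison of volumes and the convergence of
$\zeta_F(2)$.

\end{document}
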